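\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bM}{\mathbb M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\roi}{\mathcal O}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\bx}{\square}
\newcommand{\FCR}{\operatorname{F-CR}}
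\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\BKF}{BKF}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Optimal smallness for relative Breuil--Kisin--Fargues modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Morrow and Tsuji identified prismatic $F$-crystals on a smooth formal $\roi_C$-scheme with the locally free $\bA_{\mathrm{inf}}$-modules with Frobenius which are trivial modulo $\mu/\phi^{-r}(\mu)$ for every $r\ge1$. For $C$ algebraically closed we prove that the single condition $r=1$ suffices if $p$ is odd, and $r=2$ if $p=2$; we determine all divisors of $\mu$ which suffice in this sense. The proof also covers semistable reduction. It shows moreover that a perfect prismatic $F$-crystal is prismatic if and only if it is de Rham on the generic fibre.
\end{abstract}

\tableofcontents

\section*{Introduction}
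This paper concerns the smallness condition which singles out prismatic $F$-crystals among modules over the period sheaf $\bA_{\mathrm{inf}}$. We show that most of this condition is redundant.

Let $C$ be a perfectoid field of characteristic zero containing all $p$-power roots of unity, with ring of integers $\roi$. In $\Ainf=W(\roi^\flat)$ we have the usual elements $\mu=[\varepsilon]-1$, $\xi_r=\mu/\phi^{-r}(\mu)$, $\xi=\xi_1$ and $\tilde\xi=\phi(\xi)$. Let $\fX$ be a smooth or strictly semistable $p$-adic formal $\roi$-scheme, with generic fibre $X$, and write $\bA$ for the sheaf $\bA_{\mathrm{inf},X}$ on the pro-\'etale site of $X$. Throughout, $\bM$ denotes a locally finite free $\bA$-module.

\begin{definition}
Given an ideal $I\subseteq\Ainf$, we call $\bM$ \emph{trivial modulo $I$} if each point of $\fX$ has a Zariski neighbourhood on whose generic fibre $\bM/I$ is a free $\bA/I$-module. It is \emph{trivial modulo $<\mu$} if it is trivial modulo $\xi_r$ for all $r\ge1$. A \emph{Frobenius structure} is an isomorphism $(\phi^*\bM)[1/\tilde\xi]\cong\bM[1/\tilde\xi]$. The modules with Frobenius structure which are trivial modulo $<\mu$ form the category $\BKF(\fX,\phi)$ of \emph{relative Breuil--Kisin--Fargues modules}.
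\end{definition}

This rephrases \cite[Defs.~5.1 \& 5.16]{MT}. The main theorem of Morrow--Tsuji \cite[Thm.~5.17]{MT} gives, for $\fX$ smooth and separated, an equivalence
\begin{equation}\label{eq:MT}
\FCR(\fX)\xrightarrow{\ \sim\ }\BKF(\fX,\phi),
\end{equation}
where $\FCR(\fX)$ denotes the locally finite free $F$-crystals on the prismatic site of $\fX^{(1)}$ over $(\Ainf,\tilde\xi)$. Tsuji \cite{Tsuji} has since shown that \eqref{eq:MT} respects cohomology, and Diao--Duan--Yao \cite[Thm.~2.54]{DDY} have extended it to a large class of log formal schemes. These works all impose the whole infinite sequence of triviality conditions. Our first result is that one condition is enough.

\begin{theorem}[See \S\ref{ss:divisors}]\label{thm:alpha}
Assume that $C$ is algebraically closed and that $\bM$ has a Frobenius structure. Let $\alpha\in\Ainf$ be a non-unit dividing $\mu$; if $p=2$, assume that $\alpha$ is not a unit multiple of any $\phi^{-j}(\xi)$. Then $\bM\in\BKF(\fX,\phi)$ if and only if $\bM$ is trivial modulo $\alpha$. In particular, for $\fX$ smooth and separated and $p$ odd,
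\[\FCR(\fX)\simeq\{\bM\text{ with Frobenius structure, trivial modulo }\xi\},\]
and the same holds for $p=2$ with $\xi_2$ in place of $\xi$. For each $\alpha$ excluded when $p=2$ the first assertion is false.
\end{theorem}

Since $\bA/\xi=\widehat\roi_X^+$, for odd $p$ the theorem says that $\bM$ is prismatic as soon as the $\widehat\roi_X^+$-module $\bM/\xi$ comes from a vector bundle on $\fX$. Still less is needed. Triviality modulo $\xi$ has one consequence after inverting $p$ and another in characteristic $p$, and the proof uses only these two.

\begin{definition}\label{def:dR}
For $j\ge0$, identify $(\bA/\phi^{-j}(\xi))[1/p]$ with $\widehat\roi_X$ via $\theta\phi^j$. We say that $\bM$ is \emph{de Rham} if, for every $j\ge0$, the module $(\bM/\phi^{-j}(\xi))[1/p]$ is free locally on $X$; equivalently, if it has the form $E_j\otimes_{\roi_X}\widehat\roi_X$ for a vector bundle $E_j$ on $X$.
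\end{definition}

If $\bM$ has a Frobenius structure then the conditions for $j$ and $j+1$ are equivalent, because $\tilde\xi\equiv p$ modulo $\phi^{-j}(\xi)$. In that case it is enough to consider $(\bM/\xi)[1/p]$. The following is our main theorem.

\begin{theorem}[See \S\ref{ss:proof}]\label{thm:main}
Assume that $C$ is algebraically closed, and either that $\fX$ is smooth or that $\bM$ admits a Frobenius structure. The following are equivalent:
\begin{enumerate}[(a)]
\item $\bM$ is trivial modulo $\mu$;
\item $\bM$ is trivial modulo $<\mu$;
\item $\bM$ is de Rham, and is trivial modulo $(2p,[\pi])$ for some pseudo-uniformiser $\pi\in\roi^\flat$.
\end{enumerate}
\end{theorem}

The valuation of $\pi$ may be arbitrarily small. Neither half of (c) can be dropped, $2p$ cannot be replaced by $p$, and some hypothesis on $C$ is needed; see Examples \ref{ex:two} and \ref{ex:other}.

The second half of (c) holds automatically for $F$-crystals on the site of \emph{perfect} prisms over $\fX$, that is, for compatible families of Breuil--Kisin--Fargues modules over all perfectoid rings mapping to $\fX$ (see \cite{Guthge} for their relation to shtukas). Writing $\FCR^{\mathrm{perf}}(\fX)$ for their category, we obtain a description of prismatic $F$-crystals with no smallness condition.

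\begin{theorem}[See \S\ref{ss:perfect}]\label{thm:perfect}
Let $\fX$ be smooth and separated, with $C$ not necessarily algebraically closed. The restriction functor $\FCR(\fX)\to\FCR^{\mathrm{perf}}(\fX)$ is fully faithful. Its essential image consists of the objects whose associated $\bA$-module is de Rham.
\end{theorem}

We now outline the proof of Theorem \ref{thm:main}. Locally $\bM$ gives a representation of $\Gamma=\Z_p^d$ over the period ring of a toric tower, which we wish to descend to a finite level. The Tate--Sen method descends it to level $L$, but only on a disc of radius parameter $\rho\approx p^{-L}$ around the locus $p=0$; the integral theory corresponds to $\rho=0$. The de Rham condition allows us to lower the level by one. This costs a factor of $p$ in the estimates, which we recover by convexity after multiplying $\rho$ by a constant $\lambda$. Triviality modulo $(2p,[\pi])$ ensures that $\lambda<p$. We thus reach a fixed level with $\rho\approx(\lambda/p)^L$, and let $L\to\infty$. This is done in Section~\ref{s:projectors}. A second difficulty is that $\bM$ is not known in advance to be free on the toric tower; Section~\ref{s:descent} overcomes it. Section~\ref{s:mu} passes from a finite level to the bottom of the tower.

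\begin{remark}[Earlier ideas]
The use of a de Rham condition to divide by the zeros of $\mu$ goes back to Berger \cite{Berger}, and lowering the level is a $q$-analogue of the Frobenius antecedents of Christol--Dwork \cite{CD}. That a congruence modulo $2p$ can force monodromy to vanish is familiar from the finiteness theorems of Sen \cite{Sen} and Tsuzuki \cite{Tsuzuki}. For de Rham local systems over $p$-adic fields, relative monodromy theorems are treated in \cite{DMY, Du}. Those are rational statements after passing to a cover, whereas Theorem \ref{thm:main} is integral and holds on the given model; we do not use them.
\end{remark}

\subsection*{Notation}
Let $\fm\subseteq\roi$ and $\fm^\flat\subseteq\roi^\flat$ be the maximal ideals, and $\kappa$ the residue field. Put
\[q:=[\varepsilon],\qquad\varpi:=\varepsilon-1,\qquad\mu_m:=\phi^{-m}(\mu)=q^{1/p^m}-1,\qquad\eta_j:=\phi^{-j}(\xi)=\mu_j/\mu_{j+1}.\]
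If $k\in\Z[1/p]$ has denominator $p^m>1$, then $q^k-1$ is a unit multiple of $\mu_m$. The valuation $v$ on $C^\flat$ is normalised by $v(\varpi)=1$, and exponents of $\varpi$ lie in $\Z[1/p]$. We set $N:=1$ if $p$ is odd and $N:=2$ if $p=2$, so that $(2p)=(p^N)$. The rank of $\bM$ is denoted by $n$, and bases are written as row vectors.

\section{Operators over framed period rings}\label{s:operators}

\subsection{The toric tower}\label{ss:tower}
A \emph{framing} of a $p$-adically complete $\roi$-algebra $R$ is a $p$-completely \'etale map
\[\roi\langle T_0,\dots,T_r,T_{r+1}^{\pm1},\dots,T_d^{\pm1}\rangle/(T_0\cdots T_r-a)\longrightarrow R,\qquad 0\ne a\in\fm.\]
Strict semistability means that framings exist Zariski locally. The smooth case is $r=0$, and then we omit $T_0$. When $r>0$ we assume $C$ algebraically closed and fix a system $a^\flat$ of $p$-power roots of $a$. Until \S\ref{ss:proof} we take $\fX=\Spf R$ with a fixed framing.

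Adjoin $p^l$-th roots of the $T_i$, subject to $(T_0\cdots T_r)^{1/p^l}=a^{1/p^l}$, to obtain $R_l$. The completed colimit $R_\infty$ defines an affinoid perfectoid Galois cover $V\to X$ with group $\Gamma=\Z_p^d$. Its generator $\gamma_i$ multiplies $T_i^{1/p^l}$ by $\zeta_{p^l}$ and, if $i\le r$, divides $T_0^{1/p^l}$ by $\zeta_{p^l}$. Put $S:=R_\infty^\flat$, $A_\infty:=W(S)$ and $U_i:=[T_i^\flat]$. We use the standard decomposition (\cite[\S1.1]{MT}; \cite[\S3]{CK}, where the particular form of $a$ plays no role in the construction)
\[A_\infty=\widehat\bigoplus_{k\in(\Z[1/p]/\Z)^d}A(k).\]
Here the completion is $(p,\xi)$-adic, $A(0)$ is the framed lift of $R$, and $A(k)$ is generated over $A(0)$ by the monomials $\prod U_i^{c_i}$ with $k_i\equiv c_i-c_0$ for $1\le i\le r$ and $k_i\equiv c_i$ for $i>r$. This is a $\Gamma$-stable grading of rings, and $\gamma_i$ acts on $A(k)/\mu$ as $q^{k_i}$. The $\phi$-stable subring $A_l:=\bigoplus_{p^lk=0}A(k)$ is the framed lift of $R_l$.

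Fix $i$. We write $\gamma^\bx$ for the coordinatewise action of $\gamma_i$ on $A_\infty^n$, and $P_m^\bx$ for the projection onto the summands with $p^mk_i=0$.

\begin{lemma}\label{lem:standard}
\begin{enumerate}
\item We have $(\gamma^\bx-1)P_m^\bx=\mu_m\Theta_m^\bx$ for an $\Ainf$-linear endomorphism $\Theta_m^\bx$ of $A_\infty^n$.
\item For $m\ge1$ we have $\Theta_m^\bx P_{m-1}^\bx=\eta_{m-1}\Theta_{m-1}^\bx$, and $P_m^\bx-(\Theta_m^\bx)^{p-1}\equiv P_{m-1}^\bx$ modulo $(p,\mu_m)$.
\item There is an $\Ainf$-linear endomorphism $h$ of $\ker P_m^\bx$, commuting with $\gamma^\bx$, such that $h(\gamma^\bx-1)=\mu_{m+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $A(k)$ write $\gamma^\bx=q^c+\mu D$, where $c\in\Z[1/p]$ lifts $k_i$. If $p^mc\in\Z$, then $\Theta_m^\bx=(q^c-1)/\mu_m+(\mu/\mu_m)D$, which is congruent to $p^mc$ modulo $(p,\mu_m)$ when $m\ge1$. This gives (i) and (ii). Otherwise $q^c-1$ divides $\mu_{m+1}$, and $\gamma^\bx-1$ is the product of $q^c-1$ with an operator congruent to $1$ modulo $\xi$. Such an operator is invertible, which gives (iii).
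\end{proof}

\begin{lemma}\label{lem:basis}
Let $I$ be generated by a divisor of $\mu$, or be of the form $(p^s,[\pi])$ with $\pi$ a pseudo-uniformiser. If $\bM|_V$ has a basis which is fixed modulo $I$ by $\gamma_1,\dots,\gamma_d$, then $\bM/I$ is free on $X$.
\end{lemma}
\begin{proof}
The ring $\bA(V\times_XV)$ is the ring $\mathcal C(\Gamma,A_\infty)$ of continuous functions. So the two pullbacks of the basis differ by a continuous cocycle $G:\Gamma\to\GL_n(A_\infty)$. The ideal $IA_\infty$ is closed, hence $G-1$ has entries in it on all of $\Gamma$. A continuous function with values in $IA_\infty$ belongs to $I\,\mathcal C(\Gamma,A_\infty)$. In the first case this is because divisors of $\mu$ are units of the topological ring $W(S[1/\varpi])$; in the second it follows from continuity of the Teichm\"uller coordinates. The basis modulo $I$ therefore descends to $X$.
\end{proof}

\subsection{Gauss valuations}\label{ss:gauss}
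Let $V'\to V$ be an affinoid perfectoid pro-\'etale cover, and put $S':=\widehat\roi^+_{X^\flat}(V')$. For $x\in S'[1/\varpi]$ set $v(x):=\sup\{c:x\in\varpi^cS'\}$. The inclusion $S\subseteq S'$ preserves $v$, and $S'=\{v\ge0\}$ by \cite[Lem.~1.5 \& Ex.~1.6]{MT}. For $\sigma>0$ define
\[\cA_\sigma(S'):=\Big\{x=\sum_{s\ge0}[x_s]p^s\in W(S'[1/\varpi]):v(x_s)+s\sigma\to\infty\Big\},\qquad w_\sigma(x):=\min_s\,(v(x_s)+s\sigma).\]
This is a ring, complete for $w_\sigma$, and $w_\sigma(xy)\ge w_\sigma(x)+w_\sigma(y)$ \cite[\S5.1]{KL}. Equality holds when $x\in\Ainf[1/[\varpi]]$, since $w_\sigma$ is the infimum of the multiplicative valuations attached to the rank one points of $V'$. An element lies in $W(S')$ if and only if it lies in $\cA_\sigma(S')$ and has $w_\sigma\ge0$ for all small $\sigma$.

The element $\eta_j$ maps to $p$ in $W(\kappa)$, and $\mu_m\equiv[\varpi^{1/p^m}]$ modulo $p$. Hence
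\begin{equation}\label{eq:values}
w_\sigma(\eta_j)=\min(\sigma,\,p^{-j}-p^{-j-1}),\qquad\text{and for $\sigma>p^{-m}$, $\mu_m$ is a unit with }w_\sigma(\mu_m)=p^{-m}.
\end{equation}

Write $\cA_\sigma:=\cA_\sigma(S)$. Let $\cE_\sigma$ be the Banach algebra of bounded $\Ainf$-linear endomorphisms of $\cA_\sigma^n$, with the operator valuation, again denoted by $w_\sigma$.

\begin{lemma}\label{lem:concave}
Every $\Ainf$-linear map $T:A_\infty^n\to\cA_\sigma^n$ with bounded image extends uniquely to an element of $\cE_\sigma$, and $w_\sigma(T)=\inf_{x\in A_\infty^n}w_\sigma(Tx)$. Consequently $\cE_\rho\subseteq\cE_\sigma$ for $\rho\le\sigma$, and for $T\in\cE_\rho$ the function $\sigma\mapsto w_\sigma(T)$ is non-decreasing and concave on $[\rho,\infty)$.
\end{lemma}
\begin{proof}
The submodule $A_\infty[1/[\varpi]]^n$ is dense. Expand an element $x$ of it as $\sum_sp^s[\varpi^{c_s}]y_s$, where $y_s\in A_\infty^n$ and $c_s$ is as close as we like to $v(x_s)$. This shows that $w_\sigma(Tx)\ge w_\sigma(x)+\inf_{y\in A_\infty^n}w_\sigma(Ty)$, which proves the first assertion. Thus $w_\sigma(T)$ is an infimum of non-decreasing affine functions of $\sigma$.
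\end{proof}

\begin{lemma}\label{lem:idempotent}
Let $E\in\cE_\sigma$ be an idempotent with $w_\sigma(E)\ge0$, and suppose that $w_\sigma(x-E)>0$. Then $x^\infty:=\lim_sx^{p^s}$ exists and is idempotent. It equals $E$ if $x$ commutes with $E$. For two such elements $x,y$ we have $w_\sigma(x^\infty-y^\infty)\ge w_\sigma(x-y)$.
\end{lemma}
\begin{proof}
If $b,b'$ commute, have $w_\sigma\ge0$ and satisfy $w_\sigma(b-b')>0$, then $b^{p^s}-b'^{p^s}\to0$, because $w_\sigma(p)>0$. Apply this to the pairs $(x,x^p)$, $(x,x^2)$ and $(x,E)$. The last assertion follows from $w_\sigma(x^m-y^m)\ge w_\sigma(x-y)$.
\end{proof}

\section{Analytic continuation of spectral projectors}\label{s:projectors}
This section contains the main estimate, which concerns a single operator. Fix $i$ as in Lemma \ref{lem:standard}, a real number $\tau>0$, and integers $L\ge l\ge1$ with $9p^{-l}\le\tau$. Put
\[\lambda:=1+\frac3{2N},\qquad\rho_m:=4p^{-L}\lambda^{L-m}\quad(l\le m\le L).\]
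Thus $\lambda=5/2$ if $p$ is odd and $\lambda=7/4$ if $p=2$. In both cases $\lambda<p$. It follows that $\rho_m\le4p^{-m}<\tau$, and that
\begin{equation}\label{eq:limit}
\rho_l\to0\quad\text{as $L\to\infty$ with $l$ fixed.}
\end{equation}

\begin{proposition}\label{prop:core}
Let $\gamma\in\cE_{\rho_L}$ satisfy the following for all $\sigma\in[\rho_L,\tau]$:
\begin{itemize}
\item[(H1)] $w_\sigma(\gamma-\gamma^\bx)\ge N\sigma-p^{-L}$;
\item[(H2)] for each $j$ with $l\le j<L$, the vectors $z$ such that $\gamma z\equiv q^kz$ modulo $\eta_j$ for some $k\in\Z[1/p]$ span a dense submodule of $\cA_\sigma^n$.
\end{itemize}
Then there exist $P,\Theta\in\cE_{\rho_l}$ such that
\[P^2=P,\qquad(\gamma-1)P=\mu_l\Theta,\qquad w_{\rho_l}(P-P_l^\bx)>0,\qquad w_{\rho_l}(\Theta)\ge0,\]
and such that $P$ commutes with every element of $\cE_\tau$ which commutes with $\gamma$.
\end{proposition}
\begin{proof}
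By descending induction on $m=L,\dots,l$ we construct $P_m,\Theta_m\in\cE_{\rho_m}$. They will lie in the bicommutant of $\gamma$ in $\cE_\tau$, which is commutative, and will satisfy $P_m^2=P_m$ and $(\gamma-1)P_m=\mu_m\Theta_m$. Moreover the function
\[f_m(\sigma):=\min\big(w_\sigma(P_m-P_m^\bx),\ w_\sigma(\Theta_m-\Theta_m^\bx)\big)\]
will satisfy
\begin{equation}\label{eq:induction}
f_m(\rho_m)>0,\qquad f_m(\tau)\ge N\tau-3p^{-m}.
\end{equation}
The case $m=l$ proves the proposition. Each operator will be obtained from $\gamma$ by ring operations, inverses, limits and division by scalars, so membership of the bicommutant is automatic.

\smallskip
Step 1: The case $m=L$. Choose $b$ with $p^{-L-1}<b<p^{-L}$, and put $\delta:=(\gamma-1)/[\varpi^b]$ and $\delta^\bx:=(\gamma^\bx-1)/[\varpi^b]$. Let $\sigma\in[\rho_L,\tau]$. By Lemma \ref{lem:standard} and \eqref{eq:values}, $\delta^\bx$ has positive valuation on the image of $P_L^\bx$, and has an inverse of positive valuation on the kernel. Therefore $(1-\delta^\bx)^{-1}$ exists, commutes with $P_L^\bx$, and differs from it by an operator of positive valuation.

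By (H1), $w_\sigma(\delta-\delta^\bx)\ge N\sigma-2p^{-L}>0$. So $1-\delta$ is invertible too, and the difference of the two inverses satisfies the same bound. Set
\[P_L:=\big((1-\delta)^{-1}\big)^\infty,\qquad\Theta_L:=\mu_L^{-1}(\gamma-1)P_L.\]
Lemma \ref{lem:idempotent} and \eqref{eq:values} give $f_L(\sigma)\ge N\sigma-3p^{-L}$, which implies \eqref{eq:induction}.

\smallskip
Step 2: Lowering the level. Let $m>l$, and abbreviate $\rho:=\rho_m$ and $\eta:=\eta_{m-1}$. By Lemmas \ref{lem:standard}(ii) and \ref{lem:idempotent} we may define
\[P_{m-1}:=(P_m-\Theta_m^{p-1})^\infty,\qquad Y:=\Theta_mP_{m-1}\]
in $\cE_\rho$, and for $\sigma\in[\rho,\tau]$ we have
\begin{equation}\label{eq:step}
w_\sigma(P_{m-1}-P_{m-1}^\bx)\ge f_m(\sigma),\qquad w_\sigma(Y-\eta\Theta_{m-1}^\bx)\ge f_m(\sigma).
\end{equation}
In particular $w_\rho(Y)>0$. From $\Theta_m=P_m\Theta_m$ we get $P_{m-1}=P_mP_{m-1}$, whence $(\gamma-1)P_{m-1}=\mu_mY$.

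We claim that $Y$ is divisible by $\eta$. The quotient $\cA_\rho^n/\eta$ is a vector space over $(\Ainf/\eta)[1/[\varpi]]\cong C$, and $\mu_m\ne0$ in this field. Let $z$ be a vector of the quotient with $\gamma z=q^kz$, and put $z':=P_{m-1}z$. Then
\[\mu_mYz'=(q^k-1)z'.\]
If $p^{m-1}k\in\Z$, the right side vanishes and so $Yz'=0$. Otherwise $\mu_m=(q^k-1)u$ for some $u\in\Ainf$, and so $(1-uY)z'=0$; as $1-uY$ is invertible, $z'=0$. In both cases $Yz=Yz'=0$. The submodule $\eta\cA_\rho^n$ is closed, so (H2) proves the claim.

Set $\Theta_{m-1}:=Y/\eta\in\cE_\rho$. Then $(\gamma-1)P_{m-1}=\mu_{m-1}\Theta_{m-1}$, and \eqref{eq:step} gives
\[f_{m-1}(\sigma)\ge f_m(\sigma)-w_\sigma(\eta)\qquad(\rho\le\sigma\le\tau).\]

Step 3: Recovering the estimate. By \eqref{eq:values} and \eqref{eq:induction} we obtain
\[f_{m-1}(\rho)>-\rho,\qquad f_{m-1}(\tau)\ge N\tau-3p^{1-m}\ge\tfrac23N\tau,\]
where the last inequality uses $m-1\ge l$. So $f_{m-1}$ strictly exceeds the affine function $\sigma\mapsto\frac23N(\sigma-\rho)-\rho$ at both ends of $[\rho,\tau]$. It is concave by Lemma \ref{lem:concave}, hence exceeds this function on the whole interval. The affine function vanishes at $\sigma=\lambda\rho=\rho_{m-1}$. Therefore $f_{m-1}(\rho_{m-1})>0$, which completes the induction.
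\end{proof}

\section{Descent of small sheaves to a finite level}\label{s:descent}
Throughout this section we assume that $\bM$ is de Rham and that $\bM/(p^N,[\pi])$ has a basis $\bar e$ over $X$. Our aim is the following.

\begin{theorem}\label{thm:descent}
Assume in addition that $C$ is algebraically closed or that $\bM|_V$ is free. Then there exist $l\ge1$ and a basis $f$ of $\bM|_V$ such that the $A_l$-span $H$ of $f$ satisfies $(\gamma_i-1)H\subseteq\mu_lH$ for all $i$.
\end{theorem}

\subsection{Approximate bases}
Fix $c$ with $0<c<v(\pi)$, put $\tau:=c/N$, and fix $l\ge1$ with $9p^{-l}\le\tau$. Choose an affinoid perfectoid cover $V'\to V$ on which $\bar e$ lifts to a basis $e'$ of $\bM$, and let $S'$ be as in \S\ref{ss:gauss}. Put
\[\cM:=\big(\bM\otimes_\bA W(\widehat\roi_{X^\flat})\big)(V).\]
An element of $\cM$ has coordinates in $W(S'[1/\varpi])$ with respect to $e'$. Let $\cM_\sigma$ be the submodule of elements with coordinates in $\cA_\sigma(S')$, and let $w_\sigma$ be the minimum of the valuations of the coordinates. By the sheaf property, an element lies in $\bM(V)$ exactly when its coordinates lie in $W(S')$. We call it \emph{integral modulo $p^s$} if its coordinates modulo $p^s$ lie in $W_s(S')$; it then defines a section of $\bM/p^s$ over $V$.

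An \emph{approximate basis with denominator $t\ge0$} is a family $e$ of $n$ elements of $[\varpi^{-t}]\bM(V)$ which is integral modulo $p^N$ and reduces to $\bar e$ modulo $(p^N,[\varpi^c])$.

\begin{lemma}\label{lem:lift}
Let $t>0$. Every section of $\bM/p^s$ over $V$ is the reduction of an element of $[\varpi^{-t}]\bM(V)$, and approximate bases with denominator $t$ exist. If $\bM|_V$ is free, the same holds for $t=0$.
\end{lemma}
\begin{proof}
The sheaf $\bM/(p,[\pi]^m)$ is a successive extension of copies of $\widehat\roi^+_{X^\flat}/\pi$, so its higher cohomology on affinoid perfectoids is almost zero. Passing to the limit by the almost version of \cite[Lem.~3.18]{Scholze}, as in \cite[Prop.~5.4(i)]{MT}, shows that $H^1(V,\bM/p)$ is killed by $[\fm^\flat]$. By d\'evissage so is $H^1(V,\bM/p^s)$.

Let $x_s$ be a section of $\bM/p^s$ over $V$, and choose positive $t_s,t_{s+1},\dots$ with sum at most $t$. Inductively, $[\varpi^{t_m}]x_m$ lifts to a section $x_{m+1}$ of $\bM/p^{m+1}$. The sections $[\varpi^{t-t_s-\dots-t_{m-1}}]x_m$ are compatible, and so lift $[\varpi^t]x_s$ to $\bM(V)$. If $\bM|_V$ is free then $x_s$ itself lifts.

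The obstruction to lifting $\bar e$ to $(\bM/p^N)(V)$ lies in $H^1(V,\bM/p^N)$. Reducing $\bar e$ modulo $[\varpi^c]$ multiplies this obstruction by $[\pi\varpi^{-c}]$, and so kills it. Approximate bases therefore exist by the first assertion.
\end{proof}

\begin{lemma}\label{lem:hypotheses}
Let $L\ge l$, let $e$ be an approximate basis with denominator $t\le p^{-L}$, and let $\sigma\in[4p^{-L},\tau]$. Then $e$ identifies $\cM_\sigma$ isometrically with $\cA_\sigma^n$. Under this identification the action of $\gamma_i$ satisfies (H1) and (H2).
\end{lemma}
\begin{proof}
Write $e=e'Z$. The entries of $Z-1$ lie in $[\varpi^c]W(S')+p^N[\varpi^{-t}]W(S')$, so
\[w_\sigma(Z-1)\ge\min(c,N\sigma-t)\ge N\sigma-p^{-L}>0.\]
Thus $Z$ is an isometric automorphism of $\cA_\sigma(S')^n$. By the sheaf property $e$ is a basis of $\cM$ over $W(S[1/\varpi])$, and the first assertion follows. Since $\bar e$ is defined over $X$, the family $\gamma_i(e)$ is again an approximate basis with denominator $t$. Hence $w_\sigma(\gamma_ie-e)\ge N\sigma-p^{-L}$, which gives (H1).

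Let $j<L$. In $\Ainf/\eta_j$ the element $p$ is a unit multiple of $[\varpi^{(p-1)p^{-j-1}}]$. As $N(p-1)>1$, the image of $p^N[\varpi^{-t}]$ is topologically nilpotent. So $e$ is also a basis of $(\bM/\eta_j)[1/p]$ over $V$, and the injection
\[(\bM(V)/\eta_j)[1/[\varpi]]\longrightarrow\big((\bM/\eta_j)[1/p]\big)(V)\]
is surjective. By the de Rham condition the target is generated by $\Gamma$-invariant elements. Therefore $\cM_\sigma/\eta_j$ is generated over $\cA_\sigma$ by finitely many $\Gamma$-invariant elements $z$. For $b\in A(k)[1/[\varpi]]$ we have $\gamma_i(bz)=q^{k_i}bz$, and such $b$ span a dense submodule of $\cA_\sigma$. This proves (H2).
\end{proof}

Let $\cA_{l,\tau}$ be the closure of $A_l[1/[\varpi]]$ in $\cA_\tau$. It is a direct summand, and its reduction modulo $p$ is $S_l[1/\varpi]$, where $S_l:=A_l/p$.

\begin{proposition}\label{prop:projector}
There is a bounded $\Ainf$-linear idempotent $P$ of $\cM_\tau$, commuting with the $\gamma_i$, with the following properties.
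\begin{enumerate}
\item $P\bM(V)\subseteq\bM(V)$, and $(\gamma_i-1)P\bM(V)\subseteq\mu_l\bM(V)$ for all $i$.
\item Let $e$ be an approximate basis with denominator at most $p^{-l}$. Then $w_\tau(Pe-e)>0$, and $\cH:=P\cM_\tau$ is a free $\cA_{l,\tau}$-module with basis $Pe$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $i$, and write $\gamma=\gamma_i$ and $w=w_\tau$. For each $L\ge l$ and each $e$ as in Lemma \ref{lem:hypotheses}, Proposition \ref{prop:core} yields operators $P^{(i)},\Theta^{(i)}$ on $\cM_\tau$. We show that they are independent of $L$ and $e$.

For $z$ in the image of $P^{(i)}$ we have $w((\gamma-1)z)\ge w(z)+p^{-l}$. For $z\ne0$ in the kernel we have $w(P_l^\bx z)>w(z)$, so Lemma \ref{lem:standard}(iii) gives $w((\gamma^\bx-1)z)\le w(z)+p^{-l-1}$. Since $w(\gamma-\gamma^\bx)>p^{-l-1}$, the same bound holds for $w((\gamma-1)z)$. Both the image and the kernel are $\gamma$-stable, and so
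\begin{equation}\label{eq:image}
P^{(i)}\cM_\tau=\big\{z:\ w((\gamma-1)^sz)-sp^{-l}\text{ is bounded below for }s\ge0\big\}.
\end{equation}
The idempotents attached to two choices thus have the same image. They commute by Proposition \ref{prop:core}, hence are equal.

By \eqref{eq:limit}, $P^{(i)}$ and $\Theta^{(i)}$ therefore preserve $\cM_\sigma$ and do not decrease $w_\sigma$, for every $\sigma\in(0,\tau]$. So they preserve $\bM(V)$. The $P^{(i)}$ commute with $\gamma_1,\dots,\gamma_d$ and with each other, and $P:=\prod_iP^{(i)}$ satisfies (i).

For (ii), use $e$ to identify $\cM_\tau$ with $\cA_\tau^n$, and let $P^\bx$ be the projection onto $\cA_{l,\tau}^n$. Taking $L=l$ shows that $\delta:=w(P-P^\bx)>0$; in particular $w(Pe-e)\ge\delta$. The identity
\[(\gamma-1)^s(bz)=\sum_u\binom su(\gamma-1)^u(b)\cdot\gamma^u(\gamma-1)^{s-u}(z)\]
and \eqref{eq:image} show that $\cH$ is stable under $\cA_{l,\tau}$. Given $z=eb\in\cH$, the element
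\[z-(Pe)\,P^\bx(b)=(P-P^\bx)z+(e-Pe)\,P^\bx(b)\]
lies in $\cH$ and has valuation at least $w(z)+\delta$. By successive approximation $Pe$ generates $\cH$. It is a basis of $\cH$ because it is a basis of $\cM_\tau$ over $\cA_\tau$.
\end{proof}

\subsection{From approximate bases to bases}
It remains to remove the denominators, and this is where we need $C$ to be algebraically closed. The next proof adapts the spreading out argument of \cite[Lem.~8.10]{BMS}.

\begin{lemma}\label{lem:retraction}
Let $C$ be algebraically closed. Every map $\cR\to\cR'$ of reduced affinoid $C$-algebras which is isometric for the spectral norms has a $C$-linear retraction of norm at most $1$.
\end{lemma}
\begin{proof}
By the Grauert--Remmert theorem \cite[\S6.4.3]{BGR}, the flat $\roi$-algebras $\cR^\circ$ and $\cR'^\circ$ are topologically of finite type, hence of finite presentation \cite[Prop.~1.1]{BL}. Choose a section $\kappa\to\roi/p$. As $\kappa=\varinjlim_{b\in\fm}\roi/b$, there is $b\in\fm$ dividing $p$ such that $\cR^\circ/b\to\cR'^\circ/b$ is isomorphic to the base change of $\cR^\circ/\fm\to\cR'^\circ/\fm$ along $\kappa\to\roi/b$. The latter map is injective, so the former is a split injection of free modules.

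In particular $\cR'^\circ$ is topologically free, so a splitting lifts to an $\roi$-linear map $\cR'^\circ\to\cR^\circ$. Its restriction to $\cR^\circ$ is the identity modulo $b$, hence an automorphism. Compose with the inverse of this automorphism.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $C$ be algebraically closed. Then $\bigcap_{t>0}\big(S_l[1/\varpi]+\varpi^{-t}S'\big)=S_l[1/\varpi]+S'$.
\end{lemma}
\begin{proof}
Fix $0<t_0\le1-1/p$, and note that $S_l[1/\varpi]\cap S'=S_l$. After translating and rescaling we must show the following: if $u\in S'$ lies in $S_l+\varpi^tS'$ for all $0<t<t_0$, then it lies in $S_l+\varpi^{t_0}S'$.

Put $b:=(\varpi^{t_0})^\sharp$. Untilting identifies $S_l/\varpi^{t_0}\subseteq S'/\varpi^{t_0}$ with $R_l/b\subseteq\widehat\roi_X^+(V')/b$. Let $\cR:=R_l[1/p]$, so that $\cR^\circ=R_l$. From a pro-\'etale presentation of $V'$ we obtain a reduced affinoid algebra $\cR'$, with isometric maps $\cR\to\cR'\to\widehat\roi_X(V')$, and an element $\tilde u\in\cR'^\circ$ representing the class of $u$. By hypothesis $\inf_{y\in\cR}|\tilde u-y|\le|b|$.

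Let $\psi:\cR'\to\cR$ be a retraction as in Lemma \ref{lem:retraction}. For every $y\in\cR$ we have
\[|\tilde u-\psi(\tilde u)|=|(\tilde u-y)-\psi(\tilde u-y)|\le|\tilde u-y|.\]
Hence $|\tilde u-\psi(\tilde u)|\le|b|$. Since $\psi(\tilde u)\in R_l$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:descent}]
Let $e$ be an approximate basis with denominator at most $p^{-l}$. The coordinate matrix of $Pe$ differs from $1$ by a matrix with $w_\tau>0$. So $Pe$ is integral modulo $p$ and gives a basis of $\bM/p$ over $V$. We claim that there is a family $f$ in $\cH\cap\bM(V)$ with $f\equiv Pe$ modulo $p$. If $\bM|_V$ is free, take $e$ with denominator $0$ and $f:=Pe$.

Suppose instead that $C$ is algebraically closed. Let $z\in\cH$ be integral modulo $p^s$. We will find $y\in\cH$ such that $z+p^sy$ is integral modulo $p^{s+1}$. For each $t>0$, Lemma \ref{lem:lift} provides $z_t\in[\varpi^{-t}]\bM(V)$ with $z_t-z\in p^s\cM_\tau$. Then $Pz_t=z+p^sy_t$ with $y_t\in\cH$, and $Pz_t\in[\varpi^{-t}]\bM(V)$ by Proposition \ref{prop:projector}(i).

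Over $V'$ we can choose $y'$ such that $z+p^sy'\in\bM(V')$. Subtracting shows that $y'-y_t\in[\varpi^{-t}]\bM(V')$. Now reduce modulo $p$ and take coordinates in the basis $Pe$. Those of $y_t$ lie in $S_l[1/\varpi]$, by Proposition \ref{prop:projector}(ii). By Lemma \ref{lem:approx}, those of $y'$ lie in $S_l[1/\varpi]+S'$. So there exists $y\in\cH$ such that $y-y'$ is integral modulo $p$, and this $y$ has the required property.

Starting from $Pe$ and passing to the $p$-adic limit in $\cM$, we obtain a family $f$ in $\bM(V)$. It satisfies $Pf-f\in p^s\cM_\tau$ for all $s$, so it lies in $\cH$. This proves the claim.

The family $f$ is a basis of $\bM|_V$, because it is one modulo $p$. The matrix expressing $f$ in terms of $Pe$ has entries in $\cA_{l,\tau}$ and is invertible over $\cA_\tau$, hence over the direct summand $\cA_{l,\tau}$. So $f$ is a basis of $\cH$. Since $\cA_{l,\tau}\cap A_\infty=A_l$, we get $H=\cH\cap\bM(V)$. The theorem now follows from Proposition \ref{prop:projector}(i).
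\end{proof}

\section{Triviality modulo $\mu$}\label{s:mu}
Let $\bM$ be de Rham, and let $l$, $f$ and $H$ be as in the conclusion of Theorem \ref{thm:descent}.

\subsection{Eigenvectors modulo $\mu$}
For $1\le i\le d$ and $0\le u<p^l$ consider the Lagrange interpolation operator
\[Q_u^{(i)}:=\prod_{\substack{0\le u'<p^l\\u'\ne u}}\frac{\gamma_i-q^{u'/p^l}}{q^{u/p^l}-q^{u'/p^l}}\]
on $H[1/\mu]$. These operators commute, and $\sum_uQ_u^{(i)}=1$.

\begin{lemma}\label{lem:lagrange}
We have $Q_u^{(i)}H\subseteq H$ and $(\gamma_i-q^{u/p^l})Q_u^{(i)}H\subseteq\mu H$.
\end{lemma}
\begin{proof}
Let $0\le j<l$. We first show that $\gamma_i^{p^{l-j}}=1$ on $H/\eta_j$. The Banach space $(\bM(V)/\eta_j)[1/p]$ is generated by invariants over $(A_\infty/\eta_j)[1/p]$. So it is topologically spanned by eigenvectors of $\gamma_i$ whose eigenvalues are $p$-power roots of unity. The same is then true of its equivariant direct summand $(H/\eta_j)[1/p]$. Modulo $\eta_j$, the element $q^{1/p^l}$ is a primitive $p^{l-j}$-th root of unity. As $\gamma_i\equiv1$ modulo $q^{1/p^l}-1$ on $H$, each eigenvalue on this summand has order dividing $p^{l-j}$. This proves the assertion.

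Divide $\{0,\dots,p^l-1\}$ into $p^j$ blocks of $p^{l-j}$ consecutive integers. The product of the $\gamma_i-q^{u'/p^l}$ over a block is congruent to $\gamma_i^{p^{l-j}}-1$ modulo $\eta_j$, and so is divisible by $\eta_j$ as an operator on $H$. Each single factor is divisible by $\mu_l$. Moreover $\mu_l$ and the $\eta_{j'}$ with $j'\ne j$ act injectively on $H/\eta_j$. Hence the numerator of $Q_u^{(i)}$ is divisible by
\[D:=\mu_l^{p^l-1}\prod_{0\le j<l}\eta_j^{p^j-1},\]
and the product over all $u'$ is divisible by $\mu_l^{p^l}\prod_j\eta_j^{p^j}=\mu D$. Finally, the denominator of $Q_u^{(i)}$ is a unit multiple of $\prod_{m=1}^l\mu_m^{p^m-p^{m-1}}=D$.
\end{proof}

For $i>r$ an eigenvalue $q^{u/p^l}$ of $\gamma_i$ can be removed by multiplying by the unit $U_i^{-u/p^l}$. For $i\le r$ we use the Frobenius instead, just as one shows that the residues of a logarithmic $F$-crystal are nilpotent.

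\begin{lemma}\label{lem:residue}
Suppose that $r>0$ and that $\bM$ has a Frobenius structure. Let $x:A_l\to\kappa$ be a closed point at which $U_0,\dots,U_r$ vanish. Then $\prod_{i=1}^rQ_0^{(i)}H$ surjects onto $H\otimes_{A_l,x}\kappa$.
\end{lemma}
\begin{proof}
Let $G_i\in1+\mu_lM_n(A_l)$ be the matrix of $\gamma_i$ in the basis $f$. Let $F\in M_n(A_\infty)$ be the matrix of the Frobenius, multiplied by a power of $\tilde\xi$. Then $\det F$ divides a power of $\tilde\xi$, and
\begin{equation}\label{eq:frob}
G_i\,\gamma_i(F)=F\,\phi(G_i).
\end{equation}
We claim that $F\in M_n(A_l)$. For each $i$, the component $F':=(1-P_l^\bx)F$ also satisfies \eqref{eq:frob}, so
\[(\gamma_i-1)F'=F'(\phi(G_i)-1)-(G_i-1)\gamma_i(F')=\mu_l\Phi(F')\]
for an $\Ainf$-linear endomorphism $\Phi$ of the matrices killed by $P_l^\bx$. Lemma \ref{lem:standard}(iii) gives $F'=\eta_lh\Phi(F')$. Iterating shows that $F'=0$, which proves the claim.

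Put $\bar A:=\Ainf/[a^\flat]^{1/p^l}$. This ring is $p$-adically complete and inherits $\phi$, and $\bar A/p$ has nil maximal ideal. Any $b\in\Ainf$ with $\lim_{\sigma\to0}w_\sigma(b)=0$ is a non-zero-divisor on $\bar A$, by multiplicativity of the $w_\sigma$. This applies to $\tilde\xi$. It also applies to $\mu$, since $w_\sigma(\mu)\le s\sigma+p^{-s}$ for all $s$.

For $i>r$ choose $t_i\in\roi^{\flat\times}$ lifting $x(U_i^{1/p^l})$. By \'etaleness of the framing, $x$ lifts uniquely to a map of $\Ainf$-algebras $\operatorname{ev}:A_l\to\bar A$ which sends $U_i^{1/p^l}$ to $0$ for $i\le r$ and to $[t_i]$ for $i>r$. By the same uniqueness, $\operatorname{ev}$ commutes with $\phi$ and is invariant under $\gamma_1,\dots,\gamma_r$.

Fix $1\le i\le r$. Then $\gamma_i$ acts linearly on $\bar H:=H\otimes_{A_l}\bar A$, with matrix $\operatorname{ev}(G_i)$. By \eqref{eq:frob} its characteristic polynomial is fixed by $\phi$. This polynomial is congruent to $(T-1)^n$ modulo $\mu_l$, hence modulo every $\phi^s(\mu_l)$. These elements tend to $0$ in $\bar A$, so $\gamma_i$ is unipotent on $\bar H$.

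As $\bar H$ is $\mu$-torsion-free, the $Q_u^{(i)}$ induce endomorphisms of it. Those with $u\ne0$ contain the factor $\gamma_i-1$ and so are nilpotent. Thus $Q_0^{(i)}=1-\sum_{u\ne0}Q_u^{(i)}$ is an automorphism of $\bar H$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:proof}
We return to a general $\fX$. Clearly (a) implies (b). Also (b) implies (c), since $\eta_j$ divides $\xi_{j+1}$ and since $\xi_2=\eta_0\eta_1\in(p^2,[\pi])$ for a suitable $\pi$.

Assume (c), and let $x$ be a closed point of $\fX$. Choose a framed neighbourhood $\Spf R$ on whose generic fibre $\bM/(2p,[\pi])$ is free. By absorbing units into the coordinates we may assume that $T_0,\dots,T_r$ all vanish at $x$. Let $H$ be given by Theorem \ref{thm:descent}. We regard $x$ as a point of $\Spf A_l$, which is homeomorphic to $\Spf R$.

By Lemma \ref{lem:lagrange}, the elements
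\[\prod_{i>r}U_i^{-u_i/p^l}\cdot\Big(\prod_{i>r}Q_{u_i}^{(i)}\prod_{i=1}^rQ_0^{(i)}\Big)(z)\qquad(z\in H,\ 0\le u_i<p^l)\]
are fixed modulo $\mu$ by $\gamma_1,\dots,\gamma_d$. They span the fibre of $H$ at $x$, by the identities $\sum_uQ_u^{(i)}=1$ and, if $r>0$, by Lemma \ref{lem:residue}. After shrinking $\Spf R$ around $x$, some $n$ of them form a basis of $\bM|_V$. Lemma \ref{lem:basis} shows that $\bM/\mu$ is free on the generic fibre of this neighbourhood, which proves (a).\qed

\begin{remark}\label{rem:general}
For smooth $\fX$ we used that $C$ is algebraically closed only through Theorem \ref{thm:descent}. So Theorem \ref{thm:main} holds for smooth $\fX$ over any $C$ as in the introduction, provided that $\bM|_V$ is free for the members of a framed open cover. This includes the sheaves attached to generalised representations over $\Ainf(R_\infty)$.
\end{remark}

\section{Applications and examples}

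\subsection{Divisors of $\mu$}\label{ss:divisors}
\begin{proof}[Proof of Theorem \ref{thm:alpha}]
If $\bM\in\BKF(\fX,\phi)$, then $\bM$ is trivial modulo $\mu$ by Theorem \ref{thm:main}, hence modulo $\alpha$.

For the converse, we note that every non-unit divisor $\alpha$ of $\mu$ is divisible by some $\eta_j$. Indeed, the $\eta_j$ are pairwise non-associate prime elements. If none divided $\alpha$, then $\mu/\alpha$ would lie in $\bigcap_r\xi_r\Ainf=\mu\Ainf$ \cite[Lem.~3.23]{BMS}, and $\alpha$ would be a unit.

So triviality modulo $\alpha$ implies triviality modulo some $\eta_j$. In the presence of a Frobenius structure, this implies that $\bM$ is de Rham. Moreover $\eta_j\in(p,[\pi])$ for some $\pi$. If $p=2$, then $\alpha/\eta_j$ is again a non-unit divisor of $\mu$, whence $\alpha\in(4,[\pi])$ for some $\pi$. In all cases condition (c) of Theorem \ref{thm:main} holds.

The statement about prismatic $F$-crystals follows from \eqref{eq:MT}. The last assertion is the next example.
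\end{proof}

\begin{example}[The exception at $p=2$]\label{ex:two}
Let $p=2$ and $\fX=\Spf\roi\langle T^{\pm1}\rangle$. Let $\mathbb L$ be the rank one $\Z_2$-local system, with basis $e$ over $V$, on which $\gamma_1$ acts as $-1$. Give $\bM:=\mathbb L\otimes\bA$ its natural Frobenius structure. For each $j\ge0$, $\gamma_1$ multiplies the basis $U^{1/2^{j+1}}e$ by $-q^{1/2^{j+1}}=1-\eta_j$. By Lemma \ref{lem:basis}, $\bM$ is trivial modulo every $\eta_j$. In particular it is de Rham and trivial modulo $(2,[\pi])$ for some $\pi$.

If $\bM$ belonged to $\BKF(\fX,\phi)$, then $\bM(V)/\mu$ would be generated by invariants \cite[Thms.~1.14 \& 5.14]{MT}. So $\gamma_1$ would act as the identity on $\bM(V)\otimes_{A_\infty}W(R_\infty/\fm)$. But it acts as $-1$.
\end{example}

\begin{example}[The other hypotheses]\label{ex:other}
Let $p$ be arbitrary, and again put $\bM=\mathbb L\otimes\bA$.
\begin{enumerate}
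\item On the same $\fX$, let $\gamma_1$ act on a rank one $\mathbb L$ as $1+p^2$. Then $\bM$ is trivial modulo $(2p,[\pi])$. It is not de Rham, because $(\bM(V)/\xi)[1/p]$ has no non-zero invariants.
\item On the same $\fX$, let $\mathbb L=\Z_p[\Gamma/p\Gamma]$. Then $\bM$ is de Rham, by finite Galois descent. It does not belong to $\BKF(\fX,\phi)$, by the argument of Example \ref{ex:two}.
\item Let $C$ be the completion of $\mathbb Q_p(\zeta_{p^\infty})$, let $\fX=\Spf\roi$, and let $\mathbb L$ be a ramified character with values in $1+p^2\Z_p$. Then $\bM$ is de Rham by almost purity, so it satisfies (c). If it satisfied (b), it would be free on $X$ by \cite[Prop.~5.13]{MT}. Inertia would then act trivially on $\mathbb L\otimes W(\overline{\mathbb F}_p)$, which is false.
\end{enumerate}
\end{example}

\subsection{Perfect prismatic $F$-crystals}\label{ss:perfect}
Let $\fX$ be smooth and separated. An object $\cF$ of $\FCR^{\mathrm{perf}}(\fX)$ assigns to each perfectoid $\roi$-algebra $B$, with a map $\Spf B\to\fX$, a finite projective $\Ainf(B)$-module $\cF(B)$ with Frobenius structure, compatibly with base change. Evaluating on affinoid perfectoids over $X$ gives a locally finite free $\bA$-module $\bM_\cF$ with Frobenius structure. By its construction \cite[Thm.~5.15]{MT}, the equivalence \eqref{eq:MT} is the restriction functor followed by $\cF\mapsto\bM_\cF$.

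\begin{lemma}\label{lem:perfect}
The functor $\cF\mapsto\bM_\cF$ is fully faithful. Zariski locally on $\fX$, the sheaf $\bM_\cF|_V$ is free and $\bM_\cF$ is trivial modulo $(p^2,[\pi])$ for some $\pi$.
\end{lemma}
\begin{proof}
We may assume that $\fX=\Spf R$ is framed and that $\cF(R_\infty)$ is free. Then $\bM_\cF|_V$ is free. The map from $R_\infty$ to the perfect ring $R_\infty/\fm=S/\fm^\flat S$ is $\Gamma$-invariant. So the matrices of $\gamma_1,\dots,\gamma_d$ on $\cF(R_\infty)$ are congruent to $1$ modulo $W(\fm^\flat S)$, and hence modulo $(p^2,[\pi])$ for some $\pi$. Lemma \ref{lem:basis} gives the second assertion.

For the first, it suffices to show that every $\Gamma$-equivariant morphism $u:\cF(R_\infty)\to\cF'(R_\infty)$ extends uniquely to $\cF\to\cF'$. Let $g_1,g_2:R_\infty\to B$ be two maps of perfectoid $R$-algebras. We claim that $g_1^*u=g_2^*u$ as maps $\cF(B)\to\cF'(B)$. By arc-descent \cite[Rmk.~8.9 \& Prop.~8.10]{BS} we may assume that $B$ is a valuation ring. Each of $g_1,g_2$ is a choice of compatible $p$-power roots of $T_1,\dots,T_d$. So the two maps differ by an element of $\Gamma$ if $p\ne0$ in $B$, and are equal otherwise. This proves the claim.

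By Andr\'e's lemma \cite[Thm.~7.14]{BS}, every perfectoid $R$-algebra has a $p$-completely faithfully flat perfectoid cover which receives a map from $R_\infty$. The claim and flat descent now give the unique extension of $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perfect}]
Full faithfulness follows from \eqref{eq:MT} and Lemma \ref{lem:perfect}. Objects in the image are de Rham, because their $\bA$-modules are trivial modulo $\xi$. Conversely, suppose that $\bM_\cF$ is de Rham. By Lemma \ref{lem:perfect} and Remark \ref{rem:general}, it belongs to $\BKF(\fX,\phi)$. So it comes from a prismatic $F$-crystal by \eqref{eq:MT}. The restriction of this crystal is isomorphic to $\cF$, again by Lemma \ref{lem:perfect}.
\end{proof}

\subsection{Smooth rigid spaces}
Finally, the second half of condition (c) can always be arranged by an \'etale cover.

\begin{corollary}
Let $X$ be a smooth rigid space over an algebraically closed $C$, and let $\bM$ be a locally finite free $\bA$-module with Frobenius structure which is de Rham. Then $X$ has an \'etale cover by generic fibres of strictly semistable formal schemes, on each of which $\bM$ is a relative Breuil--Kisin--Fargues module.
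\end{corollary}
\begin{proof}
The sheaf $\bA/(p^2,[\varpi])$ is pulled back from the \'etale site \cite[Ex.~5.2]{MT}. So a cocycle describing $\bM/(p^2,[\varpi])$ descends to a finite level \cite[Lem.~3.16]{Scholze}, and this module is free on an \'etale cover by affinoids. By Temkin's theorem \cite[Thm.~3.4.1]{Temkin}, a smooth affinoid over $C$ has an \'etale cover with a strictly semistable formal model. Apply Theorem \ref{thm:main}.
\end{proof}

\end{document}
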